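\documentclass[12pt,a4paper,leqno,oneside]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\whp}{with high probability}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bin}[2]{\mathrm{Bin}\left(#1,#2\right)}
\newcommand{\Pra}[1]{\Pr\left\{#1\right\}}
\newcommand{\Gn}{G(n,\hat p)}
\newcommand{\Gnm}{\mathcal{G}(n,m,p)}
\newtheorem{tw}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}
\title{Optimal packings of Hamilton cycles and exact connectivity of the
random intersection graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for every $m$ and every $p$, the random intersection graph
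$\Gnm$ with high probability contains $\lfloor\delta/2\rfloor$ edge-disjoint
Hamilton cycles, where $\delta$ is its minimum degree, and in addition a
matching of size $\lfloor n/2\rfloor$ when $\delta$ is odd. We also prove that
its vertex connectivity equals $\delta$ for every $p$ if $m/\ln n\to\infty$,
and that this fails for $m$ of order $\ln n$.
\end{abstract}

{\bfseries keywords:} random intersection graph, minimum degree, edge-disjoint
Hamilton cycles, perfect matching, connectivity

\section{Introduction}

The random intersection graph $\Gnm$ has a set $\V$ of $n$ vertices and is
generated by a set $\W$ of $m$ features. Every vertex $v$ receives a set
$W_v\subseteq\W$, the $nm$ events $w\in W_v$ being independent and of
probability $p$. The edges are the pairs $uv$ with $W_u\cap W_v\ne\emptyset$.
The model goes back to \cite{KSS}.

Rybarczyk \cite{R1} constructed a coupling which places a graph with
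independent edges inside $\Gnm$. For $m=n^\alpha$ she deduced the sharp
thresholds for a perfect matching, for a Hamilton cycle and for
$k$--connectivity with $k$ fixed, except for a gap in the last two when
$\alpha\le1$. She closed this gap in \cite{R2}, where the three thresholds are
found for all $m$ with $m/\ln^2n\to\infty$. See also \cite{ZYG} for
$k$--connectivity and \cite{R3} for an algorithmic result. In each case the
threshold is that of the necessary condition on the minimum degree $\delta$.

These results concern one Hamilton cycle and bounded connectivity, although
$\delta$ may be large as soon as it is positive. For example, if $\alpha<1$,
then just above the connectivity threshold
$\delta\ge(1-o(1))n^{1-\alpha}\ln n$ (see \cite{R1}), while the graph supplied
by the coupling has degrees of order $\ln n$. In this article we show that all
of the minimum degree can be used. The largest number of edge-disjoint Hamilton
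cycles is exactly $\lfloor\delta/2\rfloor$, with no assumption on $m$ or $p$,
and the connectivity is exactly $\delta$ whenever $m/\ln n\to\infty$.

The proof does not use a coupling. We establish a few properties of the degrees
and of the edge distribution of $\Gnm$, and then construct the cycles in any
graph with these properties. The construction relies on theorems from
\cite{CKLOT,DMMPS,KLS}, which are stated where they are needed, and it borrows
several ideas. Covering the leftover of one packing by the next one comes from
Knox, K\"uhn and Osthus \cite{KKO}. Linear forests are built from matchings
between vertex classes as in \cite{FFJ}. Their paths are joined by the tree
embedding method of Friedman and Pippenger \cite{FP}, with removal of leaves as
in \cite{M}. That method has been used to complete matchings and linear forests
to Hamilton cycles in \cite{DKLMPS,DK}. The first of these papers also gives
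approximate packings in almost regular pseudorandom graphs. Here the degrees
may differ by an unbounded factor, and an exact packing is required.

Section~\ref{SGnp} recalls the corresponding theorems for independent edges.
Section~\ref{SResult} contains our results and reduces the packing theorem to
four lemmas, which are proved in Sections~\ref{SDegrees} and~\ref{SPacking}.
Connectivity is treated in Section~\ref{SConn}.

We write $\delta$, $\Delta$ and $\kappa$ for the minimum degree, the maximum
degree and the vertex connectivity. By $\deg(v,T)$ we denote the number of
neighbours of $v$ in $T$, by $N(A)$ the union of the neighbourhoods of the
vertices of $A$, and by $e(A,B)$ the number of adjacent ordered pairs in
$A\times B$. A linear forest is a union of vertex-disjoint paths. Asymptotic
notation refers to $n\to\infty$, and `\whp' means with probability $1-o(1)$.
Error terms are deterministic, and uniform in the vertices, sets and indices
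under consideration. A deterministic statement with asymptotic hypotheses
concerns a sequence of graphs, and its conclusion holds for large $n$.

\section{Hamilton cycles and connectivity in $\Gn$}\label{SGnp}

Let $\Gn$ be the random graph whose edges appear independently with probability
$\hat p$. The two theorems below are quoted for comparison only. The second was
conjectured by Frieze and Krivelevich.

\begin{tw}[Bollob\'as and Thomason \cite{BT}]\label{TBT}
For every $\hat p=\hat p(n)$, {\whp} $\Gn$ satisfies $\kappa=\delta$.
\end{tw}

\begin{tw}[see \cite{KKO,KS,KO}]\label{TFK}
For every $\hat p=\hat p(n)$, {\whp} $\Gn$ contains $\lfloor\delta/2\rfloor$
edge-disjoint Hamilton cycles.
\end{tw}

\section{Result}\label{SResult}

A graph on $n$ vertices has \emph{property $\HH$} if it contains
$\lfloor\delta/2\rfloor$ Hamilton cycles and, when $\delta$ is odd, a matching
with $\lfloor n/2\rfloor$ edges, all pairwise edge-disjoint.

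\begin{tw}\label{TPack}
For every $m=m(n)\ge1$ and every $p=p(n)\in[0,1]$, {\whp} $\Gnm$ has
property~$\HH$.
\end{tw}

\begin{tw}\label{TConn}\
\begin{itemize}
\item[(i)] If $m/\ln n\to\infty$, then for every $p=p(n)\in[0,1]$, {\whp}
$\Gnm$ satisfies $\kappa=\delta$.
\item[(ii)] If $m=\Theta(\ln n)$ and $p=1-n^{-1/m}$, then $\Gnm$ satisfies
$\kappa<\delta$ with probability bounded away from zero.
\end{itemize}
\end{tw}

\begin{rem}
In particular, for all $m$ and $p$, {\whp} $\Gnm$ is Hamiltonian if and only if
$\delta\ge2$, and for even $n$ it has a perfect matching if and only if
$\delta\ge1$. For $m=n^\alpha$, $\alpha<1$, and $mp-\ln n\to\infty$ we obtain
at least $(\frac12-o(1))n^{1-\alpha}\ln n$ edge-disjoint Hamilton cycles.
\end{rem}

\begin{rem}
If $n$ and the edge probability $\hat p<1$ are fixed and $m\to\infty$, then
$\Gnm$ converges in distribution to $\Gn$. Hence our theorems contain
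Theorems~\ref{TBT} and~\ref{TFK}.
\end{rem}

From now on $\G=\Gnm$, $X_v=|W_v|$, $V_w=\{v:w\in W_v\}$ and
$$
q=1-p,\qquad \mu=mp,\qquad s=np,\qquad \hat p=1-(1-p^2)^m .
$$
It is enough to prove each theorem along a subsequence of an arbitrary
subsequence. Thus, in the lemmas too, we assume that the finitely many
expressions in $n,m,p$ which we compare have limits in $[0,\infty]$, and that
each case distinction on them has the same outcome for all $n$. The cases
$p\in\{0,1\}$ are classical, so let $0<p<1$. If $nq^m\to\infty$, then {\whp}
some vertex has no feature, and a graph with $\delta=0$ satisfies both $\HH$
and $\kappa=\delta$. We therefore assume throughout that
\begin{equation}\label{Star}
nq^m=O(1).
\end{equation}

\begin{proof}[Outline of the proof of Theorem~\ref{TPack}]
Call a graph on $n$ vertices \emph{$d$--mixing} if $d\to\infty$, $\Delta=O(d)$
and, for all vertex sets $A$ and $B$,
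$$
e(A,B)=\frac dn|A||B|+o(d)(|A|+|B|).
$$
Put $L_h=\{v:\deg(v)<\delta+h\}$. The first two lemmas are proved in
Section~\ref{SDegrees}.

\begin{lem}\label{LSparse}
Let $\hat p\le1-\Omega(1)$ and $d=n\hat p$. There is $h=\Omega(\ln n+\sqrt d)$
such that {\whp} either $\delta=0$ or the following hold.
\begin{itemize}
\item[(i)] $\G$ is $d$--mixing, $\Delta\le\delta+O(h)$ and $|L_h|\le n^{0.03}$.
\item[(ii)] If $d\le n^{0.1}$, then the vertices of $L_h$ are at pairwise
distance at least $5$. If $d>n^{0.1}$, then $\delta\ge n^{0.09}$.
\end{itemize}
\end{lem}

\begin{lem}\label{LDense}
Let $\hat p\to1$. There is a constant $c\in(0,1]$ such that, for every fixed
$\eps>0$, {\whp} either $\delta=0$ or the following hold.
\begin{itemize}
\item[(i)] $\G$ is $n$--mixing, and $o(\delta)$ vertices have degree less than
$(1-\eps)n$.
\item[(ii)] $\sum_v(\deg(v)-\delta)\ge cn(\Delta-\delta)$.
\end{itemize}
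\end{lem}

\noindent The next two lemmas are deterministic and are proved in
Section~\ref{SPacking}.

\begin{lem}\label{LPack}
Let $G$ be $d$--mixing, $h=\Omega(\ln n)$, $\Delta\le\delta+O(h)$ and
$|L_h|=o(n)$. Suppose that every ball of radius two contains at most $\gamma$
vertices of $L_h$, where $\gamma=o(h)$ and $5(\gamma-1)\le\delta$. Then $G$ has
property $\HH$.
\end{lem}

\begin{lem}\label{LComplete}
Let $c\in(0,1]$ be fixed. If a graph $G$ on $n$ vertices satisfies
$\delta\ge(1-c/20)n$ and $\sum_v(\deg(v)-\delta)\ge cn(\Delta-\delta)$, then it
has property $\HH$.
\end{lem}

Let $\delta>0$. If $\hat p\le1-\Omega(1)$, then by Lemma~\ref{LSparse} we may
apply Lemma~\ref{LPack}, with $\gamma=1$ for $d\le n^{0.1}$ and
$\gamma=n^{0.03}$ otherwise. If $\hat p\to1$, use Lemma~\ref{LDense} with
$\eps=c/40$. Outcomes with $\delta\ge(1-c/20)n$ are covered by
Lemma~\ref{LComplete}. The others are covered by Lemma~\ref{LPack} with
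$h=cn/40$ and $\gamma=|L_h|$.
\end{proof}

\section{Proof of Lemmas~\ref{LSparse} and \ref{LDense}}\label{SDegrees}

\subsection{Auxiliary facts}

Besides the Chernoff bounds (see \cite{JLR}) we use the following form of
Bennett's inequality. If $Z$ is a sum of independent variables with values in
$[0,\sigma]$ and $\E Z\le\nu$, then
\begin{equation}\label{Bennett}
\Pra{|Z-\E Z|\ge t}\le
2\exp\left(-\frac{t}{2\sigma}\ln\Big(1+\frac t\nu\Big)\right).
\end{equation}
Recall also that a binomial variable with mean $\nu$ has a median in
$\{\lfloor\nu\rfloor,\lceil\nu\rceil\}$.

\begin{fact}\label{FShift}
For all $c,\theta>0$ there is $\eta>0$ such that the following holds for large
$n$. If $Z$ has distribution $\Bin{N}{\rho}$, $\rho\le1-c$, $\nu=N\rho$ and
$t\ge0$, then
$$
\Pra{Z\le t+\eta\sqrt{(\nu+\ln n)\ln n}}\le n^\theta\Pra{Z\le t}+n^{-3}.
$$
\end{fact}
\begin{proof}
Let $b=\lceil\eta\sqrt{(\nu+\ln n)\ln n}\rceil$. It suffices to bound
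$\Pra{Z\le t+b}$ for integer $t$. For $1\le i\le N$,
\begin{equation}\label{Ratio}
\frac{\Pra{Z=i}}{\Pra{Z=i-1}}=\frac{(N-i+1)\rho}{i(1-\rho)}
\le1+\frac{\max\{\nu+1-i,0\}}{ci}.
\end{equation}
If $\nu\le100\ln n$, then $b\le11\eta\ln n$, and a product of at most $b$
consecutive ratios is at most
$\prod_{i\le b}(1+101\ln n/(ci))\le n^{O(\eta\ln(1/\eta))}$. So for small
$\eta$ each of the values $t+1,\dots,t+b$ has probability at most
$n^{\theta/2}\Pra{Z=t}$. If $\nu>100\ln n$, then the values below
$\nu-3\sqrt{\nu\ln n}$ have total probability at most $n^{-3}$. For
$i\ge\nu-4\sqrt{\nu\ln n}$ the ratio is at most $1+O(\sqrt{\ln n/\nu})$. Hence
every other value $j$ satisfies $\Pra{Z=j}\le n^{O(\eta)}\Pra{Z=j-b}$.
\end{proof}

\begin{fact}\label{FCov}
Let $u\ne v$, $T\subseteq\V\setminus\{u,v\}$, let $I$ be a set of integers and
$\pi=\Pra{\deg(v,T)\in I}$. Then
$$
\Pra{\deg(u,T)\in I,\ \deg(v,T)\in I}\le\pi^2+\min\{p\pi,e^{-mp^2q}\}.
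$$
Consequently, if $S=\V\setminus T$, $|S|\pi\to\infty$ and the minimum is
$o(\pi^2)$, then {\whp} $\deg(v,T)\in I$ for some $v\in S$.
\end{fact}
\begin{proof}
Condition on $W_u$ and $W_v$, of sizes $x,y$ and with $j$ common elements. Let
$\pi_x,\pi_y$ be the conditional probabilities of the two events. They depend
only on $x$ and on $y$, respectively. The pairs of indicators of $z\in N(u)$
and $z\in N(v)$ are independent for distinct $z\in T$. If $j=0$, then the two
events are independent. Otherwise the correlation within a pair is
$$
\rho=\frac{q^{-j}-1}{\sqrt{(q^{-x}-1)(q^{-y}-1)}}
\le\min\Big\{\frac j{\sqrt{xy}},\ q^{(x+y)/2-j}\Big\},
$$
where the first bound follows from convexity. Expand the indicators of the two
events in products of standardised edge indicators, with coefficients $a_U$ and
$b_U$, $U\subseteq T$. Their covariance equals
$\sum_{U\ne\emptyset}\rho^{|U|}a_Ub_U\le\rho\sqrt{\pi_x\pi_y}$.

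Now take expectations. The term $\pi_x\pi_y$ gives $\pi^2$. Given $x$ and $y$,
the mean of $j$ is $xy/m$, so the covariance gives at most
$(\E\sqrt{X_v\pi_{X_v}})^2/m\le p\pi$. It also gives at most
$\E q^{|W_u\triangle W_v|/2}=(1-2pq(1-\sqrt q))^m\le e^{-mp^2q}$. The last
assertion follows from Chebyshev's inequality.
\end{proof}

\subsection{Edge probability bounded away from one}

\begin{proof}[Proof of Lemma~\ref{LSparse}]
We have $mp^2=O(1)$ and $d=\Theta(\mu s)$. Also $p\to0$, since otherwise $m$ is
bounded and \eqref{Star} gives $\hat p\to1$. So \eqref{Star} yields
$\mu\ge(1-o(1))\ln n$. Moreover
$$
\Pra{\deg(v)=0}=(1-p(1-q^{n-1}))^m=\exp(-(1+o(1))\mu(1-e^{-s})).
$$
Suppose that this is at least $n^{-0.99}$. Then $s=O(1)$ and $mp^2\to0$, so
ignoring one further vertex changes this probability by a factor $1+o(1)$. By
Fact~\ref{FCov} with $T=\V\setminus\{u,v\}$ and the second moment method,
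{\whp} $\delta=0$. We may thus assume that $\Pra{\deg(v)=0}<n^{-0.99}$, whence
$d=\Omega((1+s)\ln n)$. Put
$$
g=\sqrt{d(1+s)\ln n},\qquad\text{so that}\qquad
(1+s)\ln n=O(g),\quad g=O(d).
$$

The probability that some $|V_w|$ is at least $j+2$ is at most
$mp^2n^2s^j/j!$. Taking $j=\lceil(1+s)\ln n/\sqrt{\ln\ln n}\rceil$ we find
$\sigma=o(g)$ such that
\begin{equation}\label{Sigma}
\Pra{\max\nolimits_w|V_w|>\sigma}\le n^{-3}.
\end{equation}
Given $X_v$, the degree of $v$ is binomial with mean $\phi(X_v)$, where
$\phi(x)=(n-1)(1-q^x)$. We have $\phi(\mu)=(1+o(1))d$, and for
$0\le x=O(\mu)$ we have $q^x=\Omega(1)$ and $\phi'(x)=\Theta(s)$. Call $v$
\emph{typical} if
\begin{equation}\label{Typical}
|X_v-\mu|\le C\sqrt{\mu\ln n}\quad\text{and}\quad
|\deg(v)-\phi(X_v)|\le C\sqrt{d\ln n}.
\end{equation}
For a large constant $C$ this has probability $1-O(n^{-3})$. Thus {\whp} all
degrees are $\phi(\mu)+O(g)$, so $\Delta\le\delta+O(g)$ and $\Delta=O(d)$.

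\medskip\noindent{\bf The lower tail of a degree.}
We claim that, for some constant $\eta>0$ and all $t\ge0$,
\begin{equation}\label{DegShift}
\Pra{\deg(v)\le t+\eta g}\le n^{0.01}\Pra{\deg(v)\le t}+n^{-2}.
\end{equation}
If $s=O(1)$, condition on a value of $X_v$ allowed by \eqref{Typical}. Then
$\phi(X_v)\ge\phi(\mu)-O(\sqrt{d\ln n})$, so $\phi(X_v)+\ln n=\Omega(d)$, and
Fact~\ref{FShift} applied to $\deg(v)$ gives the claim. If $s\to\infty$, then
$\sqrt{d\ln n}=o(g)$. We may assume $t<n-1$ and define $x$ by
$\phi(x)=\max\{t-\eta g,0\}$. For typical $v$, the inequality
$\deg(v)\le t+\eta g$ implies $X_v\le x+O(\eta\sqrt{\mu\ln n})$, and $X_v\le x$
implies $\deg(v)\le t$. Now apply Fact~\ref{FShift} to $X_v$.

Let $t_0$ be the least integer with $\Pra{\deg(v)\le t_0}\ge n^{-0.99}$. Then
$t_0\ge1$, and by \eqref{DegShift}
\begin{equation}\label{Few}
\Pra{\deg(v)\le t_0-1+\eta g}\le2n^{-0.98}.
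\end{equation}
Next we show that {\whp} $\delta\le t_0+o(g)$. If $s\to\infty$, the events
$\phi(X_v)\le t_0+C\sqrt{d\ln n}$ are independent and have probability at least
$n^{-0.99}/2$. So {\whp} one of them occurs, which suffices by
\eqref{Typical}. If $s=O(1)$, fix a set $S$ of $\lceil n/\ln n\rceil$ vertices
and let $y=\phi(\mu)(|S|-1)/(n-1)$. For $v\in S$ and $X_v$ as in
\eqref{Typical}, the conditional mean of $\deg(v,S)$ is both $y+o(g)$ and
$O(d/\ln n)$. By \eqref{Bennett}, $\deg(v,S)=y+o(g)$ with probability
$1-O(n^{-3})$. Hence $\deg(v,\V\setminus S)\le t_0-y+o(g)$ with probability at
least $n^{-0.99}/2$. As $p=O(1/n)$, Fact~\ref{FCov} shows that {\whp} this
holds for some $v\in S$, as required.

\medskip\noindent{\bf Vertices of small degree.}
Put $h=\eta g/3$ and $t_1=t_0+\eta g/2$. With high probability all vertices of
$L_h$ have degree at most $t_1$. Thus $|L_h|\le n^{0.03}$ by \eqref{Few} and
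Markov's inequality.

Let $d\le n^{0.1}$, so that $p\le n^{-0.9}$. A shortest path of length $j\le4$
between $u$ and $v$ is witnessed by $j$ distinct features, and the expected
number of such paths with witnesses is $O(nd^4)$. Fix one and delete its
features from $\W$. The resulting degrees of $u$ and $v$ into
$\V\setminus\{u,v\}$ are independent of the presence of the path. By
\eqref{Sigma} and \eqref{Few}, each of them is at most $t_1$ with probability
$$
\pi\le\Pra{\deg(v)\le t_1+4\sigma+1}+n^{-3}\le3n^{-0.98}.
$$
By Fact~\ref{FCov}, the expected number of such paths with both ends of degree
at most $t_1$ is $O(nd^4(\pi^2+p\pi))=o(1)$.

Let $d>n^{0.1}$. If $\mu\ge\ln^2n$, then $g=o(d)$ and {\whp}
$\delta=(1+o(1))d$. Otherwise $s=\Omega(d/\ln^2n)$, and {\whp} every vertex
with a feature has degree at least $s/2$. This proves (ii).

\medskip\noindent{\bf Mixing.}
Suppose first that $mp^2=\Theta(1)$. Any $j$ given pairs on four vertices are
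all non-edges with probability $(1-jp^2+O(p^3))^m=(1-\hat p)^j+o(1)$. So the
corresponding edge indicators are asymptotically independent. If $M$ is the
adjacency matrix with $\hat p$ subtracted from every entry, it follows that
$\E\operatorname{tr}M^4=o(n^4)$. Thus {\whp} $\|M\|=o(n)$, which suffices.

Now let $mp^2\to0$, so that $d=(1+o(1))\mu s$. With high probability
$\max|V_w|\le\sigma$, $\max X_v=O(\mu)$ and $\sum_v|X_v-\mu|=o(\mu n)$. Fix
$\eps>0$ and disjoint sets $A,B$ with $|B|\le|A|=a$. Condition on any values of
$W_u$, $u\in B$, compatible with these three bounds. Then
$$
e(A,B)\le Z=\sum_{v\in A}\sum_{w\in W_v}|V_w\cap B|,
$$
and $Z$ is a sum of independent variables with values in $[0,\sigma]$. Its mean
$ap\sum_{u\in B}X_u$ is at most $da|B|/n+o(d)a$, and is also $O(da^2/n)$. Since
$\sigma=o(d)$, \eqref{Bennett} gives
$\Pra{Z\ge\E Z+\eps da}\le(en/a)^{-3a}$. There are at most $(en/a)^{2a}$ pairs
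$A,B$ for each $a$. So {\whp} the required upper bound on $e(A,B)$ holds for
all disjoint sets. It extends to all sets, because
$e(A,B)=4\E\, e(A\cap U,B\setminus U)$ for a uniformly random $U\subseteq\V$.

The lower bound holds trivially, with error $\eps d(|A|+|B|)$, if
$\min\{|A|,|B|\}\le\eps n$. A given degree is {\whp} $(1+o(1))d$, so by
Markov's inequality {\whp} $e(\V,\V)\ge(1-o(1))dn$. For larger $A,B$ subtract
from this the upper bounds for the three other pairs formed by
$A,\V\setminus A$ and $B,\V\setminus B$.
\end{proof}

\subsection{Edge probability tending to one}

\begin{proof}[Proof of Lemma~\ref{LDense}]
(i) With high probability there are $o(n^2)$ non-edges. Hence $\G$ is
$n$--mixing, and the set $L$ of vertices of degree less than $(1-\eps)n$ has
size $o(n)$. This is $o(s)$ if $p=\Omega(1)$. If $p\to0$, then
$\mu p\to\infty$, so {\whp} every $v\in L$ has $X_v<\mu/2$. The expected number
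of such vertices is at most $ne^{-\mu/8}=o(s)$, and it is $o(1)$ if
$s\le\ln^2n$. Finally, if $s>\ln^2n$, then {\whp} $\delta=0$ or
$\delta\ge s/2$.

(ii) Let $D_v=n-1-\deg(v)$. Given $X_v$, it has distribution
$\Bin{n-1}{q^{X_v}}$. Put $x_0=\lfloor\mu\rfloor$ and $a=(n-1)q^{x_0}$. With
high probability at least $(\frac12-o(1))n$ vertices have $X_v\ge x_0$. If
$a\to0$, almost all of them have degree $n-1$, and (ii) follows. If $mq\to0$,
almost all vertices have every feature, and so have degree $n-1$ unless
$\delta=0$. Assume then that $a=\Omega(1)$ and $mq=\Omega(1)$. It suffices to
find $y$ with $y/\sqrt a\to\infty$ such that {\whp}
\begin{equation}\label{Two}
\max_vD_v\ge a+y\qquad\text{and}\qquad\min_vD_v\ge a-O(y).
\end{equation}
Indeed, by Chebyshev's and Markov's inequalities {\whp} at least $n/3$ vertices
have $D_v\le a+y/2$. The sum in (ii) is then at least $n(\max D_v-a)/6$, while
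$\Delta-\delta=O(\max D_v-a)$.

The first part of \eqref{Two} holds whenever there is $x$ with
\begin{equation}\label{Small}
\Pra{X_v\le x}\ge n^{-2/3}\qquad\text{and}\qquad(n-1)q^x\ge a+2y.
\end{equation}
For then the number of vertices with $X_v\le x$ is concentrated, and each of
them has $D_v\ge a+y$ with conditional probability $1-o(1)$.

If $q\to0$, take $y=a/(3q)$ and $x=x_0-1$. The Poisson or the normal
approximation of $m-X_v$ gives $\Pra{X_v\le x}=\Omega(1)$, so \eqref{Small}
holds. The second part of \eqref{Two} is trivial.

Let $q=\Omega(1)$. Then $\mu=\Omega(\ln n)$ by \eqref{Star}, and
$mp^2\to\infty$. For a small constant $\eta>0$ take
$$
y=\eta\max\{ap\sqrt\mu,\sqrt a\}\sqrt{\ln n}.
$$
With high probability $X_v\le x_0+O(\sqrt{\mu\ln n})$ for all $v$, and then the
conditional mean of $D_v$ is at least $a-O(ap\sqrt{\mu\ln n})$. The Chernoff
bound for the lower tail gives the second part of \eqref{Two}. If
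$ap\sqrt\mu\ge\sqrt a$, then $x=x_0-2\eta\sqrt{\mu\ln n}$ satisfies
\eqref{Small} by Fact~\ref{FShift}.

In the remaining case $p<(a\mu)^{-1/2}\to0$ and $e^{-mp^2q}=(a/n)^{1+o(1)}$.
Comparing $a$ with $\sqrt n$ we get $\min\{p,e^{-mp^2q}\}\le n^{-1/4}$. Fix a
set $S$ of $\lceil n^{1/4}\rceil$ vertices and $v\in S$. With probability
$\frac12+o(1)$ we have $X_v\le x_0$. Then the number of non-neighbours of $v$
outside $S$ dominates a variable $Z$ with distribution $\Bin{n-|S|}{q^{x_0}}$
and mean $\nu=a-o(\sqrt a)=o(n)$. We have
$\Pra{\lfloor\nu\rfloor\le Z\le\nu+y}\ge1/3$. By the equality in \eqref{Ratio},
$\Pra{Z=i-1}\le(1+O(y/a))\Pra{Z=i}$ for $1\le i\le\nu+4y$. A shift by
$\lceil2y\rceil$ gives
$$
\Pra{Z\ge a+y}\ge\tfrac13e^{-O(y^2/a)}\ge n^{-0.1}
$$
if $\eta$ is small. Now Fact~\ref{FCov} gives the first part of \eqref{Two}.
\end{proof}

\section{Proof of Lemmas~\ref{LPack} and \ref{LComplete}}\label{SPacking}

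In this section all graphs are deterministic.

\subsection{An almost regular subgraph}

\begin{fact}\label{FSplit}
For every graph $G$ and $\theta\in[0,1]$ there is a spanning subgraph $G'$ such
that, for all $v,A,B$ and with $\Delta=\Delta(G)$,
$$
|\deg_{G'}(v)-\theta\deg_G(v)|\le8\sqrt\Delta,\qquad
|e_{G'}(A,B)-\theta e_G(A,B)|\le4\sqrt\Delta(|A|+|B|).
$$
\end{fact}
\begin{proof}
Kyng, Luh and Song \cite{KLS}, extending a theorem of Marcus, Spielman and
Srivastava, proved the following. If $\|u_i\|^2\le\alpha$ for all $i$ and
$\|\sum_iu_iu_i^T\|\le\beta$, then some set $I$ satisfies
$\|\sum_{i\in I}u_iu_i^T-\theta\sum_iu_iu_i^T\|\le2\sqrt{\alpha\beta}$. Apply
this to the vectors $({\bf1}_x+{\bf1}_y,{\bf1}_x-{\bf1}_y)$, $xy\in E(G)$, with
$\alpha=4$ and $\beta=4\Delta$. The two diagonal blocks of $\sum_iu_iu_i^T$ are
the sum and the difference of the degree matrix and the adjacency matrix. So
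for each of these two matrices the error has norm at most $8\sqrt\Delta$.
\end{proof}

\begin{lem}\label{LRegular}
Let $G$ be $d$--mixing with all degrees in $[r+h,r+Ch]$, where $r\ge h>0$ and
$C$ is constant. Then $G$ has spanning subgraphs $H\subseteq R$ such that all
degrees of $R$ are $r+O(1)$, $H$ is $\Theta(r)$--mixing and
$\delta(H)=\Omega(r)$.
\end{lem}
\begin{proof}
Clearly $r=\Theta(d)$. Obtain $H$ from Fact~\ref{FSplit} with a small constant
$\theta$. Let $V=V(G)$, $f(v)=\deg_G(v)-r$ and $f(A)=\sum_{v\in A}f(v)$. We
claim that
\begin{equation}\label{Cut}
e_{G-H}(A,V\setminus B)\ge f(A)-f(B)\qquad\text{for all }A,B\subseteq V.
\end{equation}
The inequality is invariant under $(A,B)\mapsto(V\setminus B,V\setminus A)$, so
let $|A|+|B|\le n$. It is trivial unless $|B|\le C|A|$, and then
$\beta=|B|/n\le C/(C+1)$. By mixing,
\begin{align*}
e_G(A,V\setminus B)&=f(A)+(r-\beta d+o(d))|A|,\\
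f(B)\ge\frac{|A|}nf(B)&=\frac{|A|}n\big(e_G(B,V)-r|B|\big)
=(\beta d-\beta r+o(d))|A|.
\end{align*}
Thus $e_G(A,V\setminus B)-f(A)+f(B)\ge((1-\beta)r-o(d))|A|\ge\Delta(H)|A|$ for
small $\theta$. This proves \eqref{Cut}.

Apply the max-flow min-cut theorem to the bipartite double cover of $G-H$, with
unit capacities on the edges and supplies and demands $f$. By \eqref{Cut} all
demands can be met. Averaging the flows on the two copies of each edge gives
weights in $[0,1]$ on $E(G-H)$ with sum $f(v)$ at each $v$. By the Beck--Fiala
theorem \cite{BF} they can be rounded to $0$ or $1$ so that each sum changes by
at most $2$. Let $R$ be $G$ without the edges of weight $1$.
\end{proof}

\subsection{A Hamilton cycle through prescribed pairs}

A graph on $n\ge3$ vertices is a \emph{$C$--expander} if
$|N(A)\setminus A|\ge C|A|$ whenever $|A|\le n/(2C)$, and any two disjoint sets
of at least $n/(2C)$ vertices are joined by an edge.

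\begin{fact}[Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov
{\cite[Theorem 7.1]{DMMPS}}]\label{FExp}
For every sufficiently large $C$, any two vertices of a $C$--expander are the
ends of a Hamilton path.
\end{fact}

Fix such an integer $C_0\ge2$ and let $D=C_0+1$. A similar argument to the next
one appears in \cite{DKLMPS}.

\begin{lem}\label{LLink}
Let $b$ be a positive integer and $\Gamma$ a graph on $n\ge30Db$ vertices. Let
$M$ be a non-empty set of at most $b$ disjoint pairs of vertices, with union
$X$. Suppose that any two disjoint sets of size $b$ are joined by an edge, and
that $|N(A)\setminus X|\ge D|A|$ whenever $|A|\le2b$. Then $\Gamma\cup M$ has a
Hamilton cycle containing $M$.
\end{lem}
\begin{proof}
We maintain a set $Y\supseteq X$ in which every vertex of $Y\setminus X$ is the
child of one of its neighbours in $Y$. Let $c(v)$ be the number of children of
$v$. Call the configuration \emph{good} if
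$$
\Phi(A)=|N(A)\setminus Y|-\sum_{v\in A}(D-c(v))\ge0
\qquad\text{whenever }|A|\le2b.
$$
The configuration $Y=X$ is good, and removing a childless vertex of
$Y\setminus X$ preserves goodness.

If $|Y|\le19b$, $v\in Y$ and $c(v)<D$, then $v$ can be given a new child
preserving goodness. To see this, call $A$ tight if $|A|\le2b$ and $\Phi(A)=0$.
For $b\le|A|\le2b$ we have $\Phi(A)\ge n-2b-19b-2Db>0$, so tight sets have size
less than $b$. As $\Phi$ is submodular, unions of tight sets are tight. If no
$y\in N(v)\setminus Y$ can be added, then each such $y$ lies in $N(A_y)$ for a
tight set $A_y$ not containing $v$. The union $A$ of these sets is tight, and
$\Phi(A\cup\{v\})=c(v)-D<0$, a contradiction.

Regard $M$ as a family of paths. Suppose that we have $t\ge2$ disjoint paths in
$\Gamma\cup M$ which contain $M$, cover exactly $Y$ and have childless ends.
Let $k=\lfloor t/2\rfloor$ and let $j$ be least with $k2^j\ge b$, so that
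$2^j\le6b/t$. Choose $2k$ of the paths and grow a complete binary tree of depth
$j$ from one end of each. This adds fewer than $8b$ vertices. Some edge joins a
leaf of the first $k$ trees to a leaf of the other $k$. Use it to merge two of
the paths, and remove all the other new vertices, leaves first.

This step enlarges $Y$ by at most $2\log_2(6b/t)$. The sum of these numbers
over $t\le b$ is at most $2b\log_2(6e)\le9b$. So $|Y|\le11b$ between the steps
and $|Y|\le19b$ during them, and we arrive at a single path, with ends $x,y$.

Let $\Gamma'$ be induced by $x$, $y$ and the vertices outside $Y$. Its order is
$n'\ge19Db$. By goodness, a set $A$ of at most $2b$ of its vertices has at
least $C_0|A|$ neighbours in $\Gamma'$ outside $A$. If
$2b<|A|\le n'/(2C_0)$, it has at least $n'-|A|-b\ge n'/2$ of them. Also
$n'/(2C_0)\ge b$. So $\Gamma'$ is a $C_0$--expander, and a Hamilton path of
$\Gamma'$ from $x$ to $y$ closes the cycle.
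\end{proof}

\subsection{Completing many linear forests}

Let $G$ be a graph on $n$ vertices. Let $M_1,\dots,M_k$ be linear forests,
possibly empty, with $V(M_i)\subseteq V(G)$. Their edges are regarded as new
edges, distinct from those of $G$. The sequence is \emph{$h$--sparse in $G$} if
$|V(M_i)|=o(n)$ for all $i$, every vertex lies in $o(h)$ of the sets $V(M_i)$,
and every vertex has $o(h)$ neighbours in each of them. We say that $G$
\emph{completes} the sequence if there are disjoint sets
$E_1,\dots,E_k\subseteq E(G)$ such that each $M_i\cup E_i$ is a Hamilton cycle
on $V(G)$.

The point of the next lemma is that nothing is assumed about $J$ except its
degrees.

\begin{lem}\label{LStep}
Let $\ell=\Omega(\ln n)$, and let $J$ and $H$ be edge-disjoint graphs on the
same $n$ vertices. Suppose that all degrees of $J$ are $(2+o(1))\ell$, that $H$
is $d$--mixing with $d=\Theta(\ell)$, and that $\delta(H)\ge cd$ for a constant
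$c\in(0,1]$. Then $J\cup H$ completes every sequence $M_1,\dots,M_\ell$ which
is $\ell$--sparse in $H$.
\end{lem}
\begin{proof}
Fix an integer $K\ge200D/c$ and a constant multiple $Q$ of $K$ with
$Q\ge\max\{2K,5K^2\ell/(cd)\}$. Put $\nu=n/Q$.

\medskip\noindent{\bf Classes and types.}
Distribute the vertices independently and uniformly among classes
$U_1,\dots,U_Q$. The event that some $\deg_J(v,U_a)$ or $\deg_H(v,U_a)$ differs
from its mean by more than $\ell^{2/3}$ has probability
$e^{-\Omega(\ell^{1/3})}$, and it depends on $O(\ell^2)$ of the events for
other vertices $v$. By the local lemma there is a partition for which none of
them occurs. Counting $e_J(V(J),U_a)$ in two ways gives $|U_a|=(1+o(1))\nu$.

A \emph{type} is an ordering $(\tau_1,\dots,\tau_Q)$ of the classes. Its
\emph{core} consists of $\tau_1,\dots,\tau_K$, and the classes
$\tau_2,\dots,\tau_{K-1}$ are \emph{inner}. We build one cycle in each of
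$\ell$ rounds. Distribute the rounds as evenly as possible among the $Q!$
types.

\medskip\noindent{\bf Forests in $J$.}
A round of type $\tau$ requests a matching between $\tau_j$ and $\tau_{j+1}$
for each $K\le j\le Q$, where $\tau_{Q+1}=\tau_1$. Each pair of classes
receives
$$
(1+o(1))\frac{2\ell}Q\cdot\frac{Q-K+1}{Q-1}
$$
requests. By K\"onig's theorem, the edges of $J$ between two classes split into
$(2+o(1))\ell/Q$ matchings. Every vertex of the two classes is missed by
$o(\ell)$ of them, so all but $o(\ell)$ of them have $(1-o(1))\nu$ edges. Hence
the requests can be met by distinct matchings of this size.

The matchings of round $i$ form a linear forest $F_i$. In it, inner vertices
have degree $0$, the other core vertices have degree at most $1$, and all but
$o(n)$ vertices outside the core have degree $2$. A given vertex is one of
these exceptions in $o(\ell)$ rounds.

Renumber the forests $M_i$ by a uniformly random permutation. For given $v$ and
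$i$, at most $\eps\ell$ of them contain an $F_i$--neighbour of $v$, where
$\eps=o(1)$. So the probability that $v$ has an $F_i$--neighbour in $V(M_i)$
for at least $t$ indices $i$ is at most $(\eps\ell)^t/t!$. As
$\ell=\Omega(\ln n)$, this is $o(1/n)$ for some $t=o(\ell)$. Fix a numbering
for which it happens to no vertex.

Obtain a linear forest $F_i'$ from $F_i$ by deleting the edges which meet
$V(M_i)$ and adding $M_i$. Let $T_i$ be the set of all vertices of degree at
most $1$ in $F_i'$, and $X_i$ the set of those of degree exactly $1$. Then
$|T_i|=(K+o(1))\nu$ and $|X_i|=(2+o(1))\nu$. The set $I_i$ of inner vertices
outside $V(M_i)$ lies in $T_i\setminus X_i$. Call the vertices of $T_i$ outside
the core \emph{stray}. Each round has $o(n)$ stray vertices, and each vertex is
stray in $o(\ell)$ rounds.

\medskip\noindent{\bf Sharing out $H$.}
Put $P=Q!K^2/Q^2$, which is an integer, and $\lambda=d/(PQ)$. A pair of classes
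lies in the core of $Q!K(K-1)/(Q(Q-1))\le P-2$ types. By repeated use of
Fact~\ref{FSplit}, split the edges of $H$ between any two classes into $P$
pieces with the following properties. In each piece every vertex of the two
classes has degree at least $(c-o(1))\lambda$, and subsets $A$ and $B$ of the
respective classes are joined by
\begin{equation}\label{Piece}
\lambda|A||B|/\nu+o(\ell)(|A|+|B|)
\end{equation}
edges. Give one piece to each type whose core contains both classes, and one
piece to each of the two classes.

\medskip\noindent{\bf Closing the cycles.}
Consider the rounds in turn. In round $i$, of type $\tau$, let $\Gamma$ be the
graph on $T_i$ formed by the so far unused edges of two kinds: edges in the
pieces of $\tau$, and edges which join a stray vertex to an inner vertex and
lie in a piece given to the class of the stray vertex.

At any vertex, at most $2\lceil\ell/Q!\rceil\le c\lambda/2$ edges of the first
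kind have been used. An edge of the second kind can have been used only in a
round in which the same end was stray. So a stray vertex has lost $o(\ell)$ of
these. There are at least $K-3$ inner classes other than the class of a given
vertex. By sparseness, every vertex of $\Gamma$ therefore has at least
$(K-4)c\lambda$ neighbours in $I_i$.

Let $b=\lceil4\nu\rceil$, so that $|T_i|\ge30Db$ and $0<|X_i|\le2b$. Suppose
that $|A|\le2b$ and that $B=N_\Gamma(A)\cap I_i$ has fewer than $D|A|$
elements. The graph $\Gamma$ uses at most one piece between any two classes, so
by \eqref{Piece}
$$
(K-4)c\lambda|A|\le e_\Gamma(A,B)\le(8D+o(1))\lambda|A|,
$$
contrary to the choice of $K$. Next let $A,B\subseteq T_i$ be disjoint and of
size $b$. At least $(12-o(1))\nu^2$ pairs in $A\times B$ lie in two distinct
core classes. So the pieces of $\tau$ contain at least $(12-o(1))\lambda\nu$
edges between $A$ and $B$, and at most $b\lambda/2$ of these have been used.

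Thus Lemma~\ref{LLink} applies to $\Gamma$ and the pairs of ends of the
non-trivial paths of $F_i'$. Replacing each pair by its path gives a Hamilton
cycle containing $F_i'$, and hence $M_i$.
\end{proof}

\begin{lem}\label{LIterate}
Let $H\subseteq R$ be as in the conclusion of Lemma~\ref{LRegular}, let
$h=\Omega(\ln n)$ and $2\le2k\le r-h$. Then $R$ completes every sequence
$M_1,\dots,M_k$ which is $h$--sparse in $R$.
\end{lem}
\begin{proof}
Let $r_t=2^{-t}r$ and let $T$ be least with $r_T\le h$. Define
$R=R_0\supseteq\dots\supseteq R_{T+1}$ and $H_t=H\cap R_t$ by applying
Fact~\ref{FSplit} with $\theta=1/2$ separately to $H_t$ and to $R_t-H_t$. Each
step halves the previous error and adds $O(\sqrt{r_t})$. So by induction the
error after $t$ steps is $O(\sqrt{r_t})$. Hence, uniformly in $t$, the degrees
of $R_t$ are $(1+o(1))r_t$, and $H_t-H_{t+1}$ is $\Theta(r_t)$--mixing with
minimum degree $\Omega(r_t)$.

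Put $k_t=\lfloor(r-r_t)/2\rfloor$, and let $M_i$ be empty for $i>k$. We show by
induction on $t\le T$ that $R-R_{t+1}$ completes $M_1,\dots,M_{k_t}$. This
suffices, as $k_T\ge k$, and it is trivial for $t=0$. Given the cycles for
$t-1$, let $J$ consist of the unused edges of $R-R_t$. By sparseness and
$r_t\ge h/2$, its degrees are
$$
r-r_t-2k_{t-1}+o(r_t)=(1+o(1))r_t.
$$
Apply Lemma~\ref{LStep} to $J$, $H_t-H_{t+1}$ and the next
$\ell=k_t-k_{t-1}=r_t/2+O(1)$ forests. All steps succeed for large $n$: the
estimates are uniform in $t$, so a first failing step for infinitely many $n$
would give a sequence contradicting Lemma~\ref{LStep}.
\end{proof}

\subsection{The packing lemmas}

\begin{proof}[Proof of Lemma~\ref{LPack}]
We may assume $\delta\ge1$. Let $L=L_h$ and $k=\lfloor\delta/2\rfloor$. Give
every vertex of $L$ two slots of each colour $1,\dots,k$ and, if $\delta$ is
odd, one slot of colour $0$. For each $v\in L$ select $\delta$ incident edges,
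including all of its at most $\gamma-1$ edges to $L$.

We treat the vertices $v\in L$ one by one and match their selected edges to
their slots. An uncoloured edge $vu$ may receive only a colour not yet present
at $u$. When $v$ is reached, its $j\le\gamma-1$ edges to earlier vertices have
distinct colours and fill $j$ slots. There remain $\delta-j\ge4(\gamma-1)$
edges and as many slots. At most $\gamma-1$ earlier vertices are within
distance two of $v$, and each has at most two edges of any colour. So an edge
is incompatible with at most $2(\gamma-1)$ slots, and a slot with at most
$2(\gamma-1)$ edges. Hall's theorem gives the matching.

Each newly coloured edge reaches a vertex which is new to its colour. Therefore
each colour $i\ge1$ forms disjoint paths whose interior vertices are exactly
the vertices of $L$. Let $M_i$ consist of the pairs of ends of these paths. If
$\delta$ is odd, colour $0$ is a matching covering $L$ and a set $Y$ outside
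$L$. In this case let $M_0$ be an arbitrary path of new edges with vertex set
$Y$, or the empty forest if $|Y|\le1$.

We have $|V(M_i)|\le2|L|$. Every vertex lies in at most $\gamma$ of these sets
and has at most $2\gamma$ neighbours in each. So the sequence is $h$--sparse in
$G-L$. The graph $G-L$ is $d$--mixing, with degrees between $\delta+h-\gamma$
and $\delta+O(h)$. By Lemmas~\ref{LRegular} and~\ref{LIterate}, with
$r=\delta+h/2$ and with $h/4$ in place of $h$, it completes the sequence.

For $i\ge1$, replacing the pairs of $M_i$ by their paths gives a Hamilton cycle
of $G$. Deleting $Y$ from the cycle through $M_0$ leaves a path or a cycle of
$G$ spanning the vertices outside $L\cup Y$. A maximum matching in it, together
with colour $0$, has $\lfloor n/2\rfloor$ edges.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LComplete}]
Csaba, K\"uhn, Lo, Osthus and Treglown \cite{CKLOT} proved that, for large $n$,
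every regular graph on $n$ vertices of even degree at least
$\lfloor n/2\rfloor$ decomposes into Hamilton cycles. Let
$k=\lfloor\delta/2\rfloor$. If $\delta$ is even, let $G'=G$. Otherwise obtain
$G'$ by removing a matching with $\lfloor n/2\rfloor$ edges, which exists by
Dirac's theorem. It suffices to find a subgraph of $G'$ with degrees
$f(v)=\deg_{G'}(v)-2k$, since its removal leaves a $2k$--regular graph.

The sum of $f$ is even, $f(v)\ge\deg_G(v)-\delta$, and
$f^*=\max f\le2(\Delta-\delta)$. (If $G$ is regular, then $f=0$.) Assume
$f^*>0$ and put $b=n-2k\le cn/20+1$. Then $\sum_vf(v)\ge cnf^*/2>5bf^*$.

Take a largest subgraph $F\subseteq G'$ with $\deg_F\le f$. In $G'-F$ each
vertex has at most $b$ non-neighbours, counting itself. The vertices with
$\deg_F<f$ are pairwise non-adjacent in $G'-F$, so there are at most $b$ of
them. Hence $F$ has more than $2bf^*$ edges. If $\deg_F\ne f$, then by parity
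there are two deficient vertices $u,v$, or one vertex $u=v$ deficient by at
least two. Some edge $xy$ of $F$ has both ends adjacent to both $u$ and $v$ in
$G'-F$. Replacing $xy$ by $ux$ and $vy$ enlarges $F$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{TConn}}\label{SConn}

For $w\in\W$, let $Y_w$ count the vertices with $W_v=\{w\}$, and let
$Z_w=|V_w|-Y_w$. Given all the sizes $X_v$, the vectors $(Y_w)$ and $(Z_w)$ are
independent, and each is exchangeable.

\begin{proof}[Proof of part (i)]
If $\kappa<\delta$, take a separating set $S$ with $|S|<\delta$. Let $A$ be a
smallest component of $\G-S$ and $B=\V\setminus(A\cup S)$. Then
\begin{equation}\label{Sep}
2\le|A|\le|B|,\qquad |A|+|B|\ge\bar\Delta+2,\qquad
\text{where }\bar\Delta=n-1-\delta.
\end{equation}
We show that {\whp} there is no such partition.

\medskip\noindent{\bf CASE 1: $m\le\ln^3n$ and $\mu=O(\ln n)$.}\\
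Here $p\to0$, and $p=\Omega(\ln^{-2}n)$ by \eqref{Star}. Let $x=\min X_v$. We
may assume $1\le x\le\mu$, so that $npq^x=n^{1-o(1)}$. By the Chernoff bound,
{\whp}
\begin{equation}\label{Avoid}
\big|\,|\{v:W_v\cap T=\emptyset\}|-nq^{|T|}\big|\le n^{0.6}
\qquad\text{for all }T\subseteq\W.
\end{equation}
The sets $A$ and $B$ use disjoint sets of features, so one of them avoids at
least $m/2$ features. Hence $|A|\le2n^{0.6}$ by \eqref{Star}, and
$|B|\ge nq^x-3n^{0.6}$ by \eqref{Sep}. Now \eqref{Avoid} shows that $A$ uses
only $x$ features. So all its vertices have the same feature set, of size $x$.

Let $n_j=n\Pra{X_v=j}$. Then $n_0=O(1)$ and $n_j\le2\mu n_{j-1}$. Let $j_0$ be
least with $n_{j_0}\ge p^{-1/2}$. We have $1\le j_0\le\mu+1\le m/2$, and {\whp}
$x\le j_0$. The expected number of pairs of vertices with the same feature set,
of size between $2$ and $j_0$, is at most
$$
\sum_{j=2}^{j_0}n_j^2\binom mj^{-1}=O\Big(\frac{\mu^2}{pm^2}\Big)=O(p).
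$$
So we may assume that $x=1$ and that $A$ uses a single feature $w$. Then
$Y_w\ge2$, and $Z_w\le|S|<\delta\le Z_{w'}$ whenever $Y_{w'}=1$. Thus, among
the features with $Y\ge1$, every minimiser of $Z$ has $Y\ge2$. By
exchangeability, the conditional probability of this is at most the proportion
of those features which have $Y\ge2$. That is at most the proportion of the
vertices with one feature which share it with another such vertex. The mean of
the latter proportion is at most $n_1/m=O(p)$.

\medskip\noindent{\bf CASE 2: $\hat p\to1$, and Case 1 does not hold.}\\
Here $\mu/\ln n\to\infty$. If $mp^2\ge3\ln n$, then {\whp} $\G$ is complete.
Otherwise $p\to0$ and $\zeta=e^{-mp^2}\to0$. With high probability
$X_v=(1+o(1))\mu$ and $|W_u\cup W_v|=(2+o(1))\mu$ for all $u\ne v$. Given such
$W_u$ and $W_v$, the number of common non-neighbours of $u$ and $v$ has
distribution $\Bin{n-2}{\zeta^{2+o(1)}}$. Let $\xi$ be the maximum of these
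numbers. Then \eqref{Sep} requires $\xi\ge2$ and $\bar\Delta+2\le2\xi$.

If $\zeta\le n^{-1.01}$, then {\whp} $\xi\le1$. If $\zeta\ge n^{-0.9}$, then
{\whp} $\bar\Delta\ge n\zeta^{1+o(1)}$ and
$\xi\le n\zeta^{2+o(1)}+O(\ln n)=o(\bar\Delta)$. In between, {\whp} $\xi\le2$.
Moreover, a vertex then has at least three non-neighbours in a given set of
$\lfloor n/2\rfloor$ other vertices with probability at least $n^{-0.04}$,
while $e^{-mp^2q}\le n^{-0.8}$. So {\whp} $\bar\Delta\ge3$ by Fact~\ref{FCov}.
In each range we get a contradiction.

\medskip\noindent{\bf CASE 3: $\hat p\le1-\Omega(1)$, and Case 1 does not
hold.}\\
We use Lemma~\ref{LSparse} and the notation of its proof. Since
$\Delta\le\delta+O(h)$, we have $\delta+h=\Omega(d)$. We first show that
\begin{equation}\label{Large}
|A|=\Omega(d)\qquad\text{and}\qquad|A\cap L_h|\le|A|/2.
\end{equation}
For $u,v\in A$ we have $N(u)\cup N(v)\subseteq A\cup S$, and so
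$|A|>|N(v)\setminus N(u)|$.

Let $d\le n^{0.1}$. As $A$ is connected, the second part of \eqref{Large}
follows from Lemma~\ref{LSparse}(ii). With high probability any two vertices
$u,v$ share at most two features. Given $W_u,W_v$ of size $O(\mu)$, the number
of other vertices with features in both $W_u\setminus W_v$ and
$W_v\setminus W_u$ is binomial with mean $O(n^{-0.8})$. So {\whp} it is at most
two for all pairs. By \eqref{Sigma}, $|N(u)\cap N(v)|\le2\sigma+2=o(d)$. Taking
$v\in A\setminus L_h$ gives $|A|=\Omega(d)$.

Let $d>n^{0.1}$. The expected number of pairs with the same non-empty feature
set is at most $n^2((p^2+q^2)^m-q^{2m})$. This is $o(1)$ if
$\mu/\ln n\to\infty$. Otherwise $m>\ln^3n$, and by \eqref{Star} it is
$O(mp^2)=o(1)$. Also, {\whp} $|W_u\cap W_v|=o(\ln n)$ for all $u\ne v$. If
$W_v\not\subseteq W_u$, then $s|W_v\setminus W_u|\ge n^{0.09}$, as one sees by
considering $\mu\ge\ln^2n$ and $\mu<\ln^2n$ separately. Since
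$q^{X_u}=\Omega(1)$, the Chernoff bound gives {\whp}
$$
|N(v)\setminus N(u)|=\Omega(s|W_v\setminus W_u|)\qquad\text{for all }u\ne v.
$$
Hence $|A|=\Omega(n^{0.09})$, which gives the second part of \eqref{Large}. A
vertex $v\in A\setminus L_h$ has $X_v=\Omega(\mu)$ by \eqref{Typical}. So the
last display gives $|A|=\Omega(d)$.

Finally, $\delta\le(1+o(1))d$, so $|B|\ge(n-\delta)/2=\Omega(n)$. As
$e(A,B)=0$, mixing gives $|A|=o(n)$. By \eqref{Large} and mixing again,
$$
(\delta+h/2)|A|\le e(A,A\cup S)\le(\hat p\delta+o(d))|A|.
$$
This is impossible, because $(1-\hat p)\delta+h/2=\Omega(d)$.
\end{proof}

\begin{proof}[Proof of part (ii)]
Now $nq^m=1$, and $p$ and $q$ are bounded away from $0$. With probability
$e^{-1}+o(1)$ every vertex has a feature and $(1+o(1))mp/q$ vertices have
exactly one. Given such sizes $X_v$, a feature $w$ chosen to minimise $Z_w$ is
independent of $(Y_w)$. So it has $Y_w\ge2$ with probability $\Omega(1)$.

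A difference $Z_{w'}-Z_{w''}$ is a sum of $n$ independent symmetric variables
with values $0,\pm1$ and variance $\Omega(1)$. It vanishes with probability
$O(n^{-1/2})$, so {\whp} the numbers $Z_{w'}$ are distinct. Also \eqref{Avoid}
holds {\whp}, so the minimum degree is attained at a vertex with one feature.
On the intersection of these events
$$
\delta=\min\{Z_{w'}+Y_{w'}-1:Y_{w'}\ge1\}>Z_w.
$$
The vertices counted by $Z_w$ separate those counted by $Y_w$ from the
non-empty set $\V\setminus V_w$. Hence $\kappa<\delta$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BF} J.~Beck and T.~Fiala. ``Integer-making'' theorems.
\emph{Discrete Appl. Math.} 3 (1981), 1--8.
\bibitem{BT} B.~Bollob\'as and A.~Thomason. Random graphs of small order.
\emph{Ann. Discrete Math.} 28 (1985), 47--97.
\bibitem{CKLOT} B.~Csaba, D.~K\"uhn, A.~Lo, D.~Osthus and A.~Treglown. Proof of
the 1-factorization and Hamilton decomposition conjectures.
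\emph{Mem. Amer. Math. Soc.} 244 (2016), no.~1154.
\bibitem{DKLMPS} N.~Dragani\'c, J.~Kim, H.~Lee, D.~Munh\'a Correia,
M.~Pavez-Sign\'e and B.~Sudakov. Hamilton cycles in pseudorandom graphs:
resilience and approximate decompositions. arXiv:2507.22807.
\bibitem{DK} N.~Dragani\'c and M.~Krivelevich. Efficient Hamilton covers and
linear arboricity of random graphs. arXiv:2607.14881.
\bibitem{DMMPS} N.~Dragani\'c, R.~Montgomery, D.~Munh\'a Correia, A.~Pokrovskiy
and B.~Sudakov. Hamiltonicity of expanders: optimal bounds and applications.
arXiv:2402.06603.
\bibitem{FFJ} A.~Ferber, J.~Fox and V.~Jain. Towards the linear arboricity
conjecture. \emph{J. Combin. Theory Ser. B} 142 (2020), 56--79.
\bibitem{FP} J.~Friedman and N.~Pippenger. Expanding graphs contain all small
trees. \emph{Combinatorica} 7 (1987), 71--76.
\bibitem{JLR} S.~Janson, T.~{\L}uczak and A.~Ruci\'nski. \emph{Random Graphs}.
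Wiley, 2000.
\bibitem{KSS} M.~Karo\'nski, E.~R.~Scheinerman and K.~B.~Singer-Cohen. On
random intersection graphs: the subgraph problem.
\emph{Combin. Probab. Comput.} 8 (1999), 131--159.
\bibitem{KKO} F.~Knox, D.~K\"uhn and D.~Osthus. Edge-disjoint Hamilton cycles
in random graphs. \emph{Random Structures Algorithms} 46 (2015), 397--445.
\bibitem{KS} M.~Krivelevich and W.~Samotij. Optimal packings of Hamilton cycles
in sparse random graphs. \emph{SIAM J. Discrete Math.} 26 (2012), 964--982.
\bibitem{KO} D.~K\"uhn and D.~Osthus. Hamilton decompositions of regular
expanders: applications. \emph{J. Combin. Theory Ser. B} 104 (2014), 1--27.
\bibitem{KLS} R.~Kyng, K.~Luh and Z.~Song. Four deviations suffice for rank 1
matrices. \emph{Adv. Math.} 375 (2020), 107366.
\bibitem{M} R.~Montgomery. Spanning trees in random graphs.
\emph{Adv. Math.} 356 (2019), 106793.
\bibitem{R1} K.~Rybarczyk. Sharp threshold functions for random intersection
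graphs via a coupling method. \emph{Electron. J. Combin.} 18(1) (2011), P36;
arXiv:0910.0749.
\bibitem{R2} K.~Rybarczyk. The coupling method for inhomogeneous random
intersection graphs. \emph{Electron. J. Combin.} 24(2) (2017), P2.10.
\bibitem{R3} K.~Rybarczyk. Finding Hamilton cycles in random intersection
graphs. \emph{Discrete Math. Theor. Comput. Sci.} 20(1) (2018), \#8.
\bibitem{ZYG} J.~Zhao, O.~Ya\u{g}an and V.~Gligor. On connectivity and
robustness in random intersection graphs. arXiv:1911.01822.
\end{thebibliography}

\end{document}
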